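\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[A nonterminating elliptic Bailey transformation]
{A nonterminating elliptic Bailey transformation\\
for the root system $C_r$\\ with a Macdonald parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By means of an elliptic extension of Jackson's $q$-integral and Rains'
interpolation kernel, we add two free parameters to the $C_r$
nonterminating ${}_{10}\phi_9$ transformation of Rosengren and Schlosser:
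an elliptic nome $p$ and a Macdonald parameter $t$. No parameter of the
original identity is lost. For $p=0$ our result relates convergent
iterated $q$-integrals. For $t=q$ it relates $2^r$ regularized
nonterminating elliptic series on each side, and it includes an elliptic
analogue of Bailey's four-term transformation. We also show that the
regularized sums cannot in general be replaced by ordinary ones.
\end{abstract}

\maketitle

\section{Introduction}

Bailey's four-term transformation of nonterminating very-well-poised
${}_{10}\phi_9$ series \cite{B} contains a large part of the classical
theory of basic hypergeometric series as special or limit cases; see
\cite[Chapter~2]{GR}. Its terminating case has been extended in two
directions. Frenkel and Turaev \cite{FT} found an \emph{elliptic} version,
which depends on a nome $p$. There are also multivariable versions attached
to root systems. For the root system $C_r$, Coskun and Gustafson \cite{CG}
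and Rains \cite{R06} proved one that contains both $p$ and the parameter
$t$ of Macdonald theory.

Less is known about nonterminating series. Rosengren and Schlosser
\cite[Theorem~3.1 and Corollary~4.1]{RS} obtained a $C_r$ extension of the
four-term transformation in which each variable carries its own
parameters; see also the survey \cite[Section~2.7]{Sch}. Their proof uses
determinants, which confines it to $t=q$. It is also confined to $p=0$,
and they point out in \cite[Section~8]{RS} that an elliptic analogue was
missing even for $r=1$.

In this paper we remove both restrictions. Our main result,
Theorem~\ref{main}, is a transformation of iterated $q$-integrals in which
$p$ and $t$ are free. It contains the transformation of \cite{RS}, with
all its parameters, as a special case with $p=0$ and $t=q$. For $p=0$ all
sums converge absolutely, and the result seems to be new already there.
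For $p\neq0$ the sums are defined by the same rule that turns the
divergent product $\prod_{k\geq0}\theta(xq^k)$ into the reciprocal of the
elliptic gamma function. With this rule, the identity of \cite{RS} holds
in the elliptic case without any change of form
(Corollary~\ref{ellrs}). The generality has a price. For $t\neq q$ the
integrals are $\binom{r+1}2$-fold rather than $r$-fold, and for $p\neq 0$
ordinary summation will not do (Proposition~\ref{nogo}).

The closest earlier results concern contour integrals. Spiridonov proved
the elliptic beta integral \cite{S01}, its Bailey-type transformation
\cite{S03} and a Bailey lemma for integrals \cite{S04}. Rains extended the
transformation to Selberg-type integrals \cite[Theorem~9.7]{R10} and to
integrals of his interpolation kernel \cite{R18}. Our proof is a Bailey
lemma argument built on that kernel. Bailey's four-term formula was derived
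as a limit $p\to0$ of the one-variable integral transformation in
\cite{BRS,BR1}, and limits of the Selberg-type integrals were studied by
van de Bult and Rains \cite{BR2}. We borrow the scaling of the parameters
by $p^{\pm1/2}$ from this work, but take no limit. In particular, the case
$r=1$ of Corollary~\ref{ellrs} is equivalent to Spiridonov's
transformation, and only its interpretation as a series identity is new.
For general $r$, Theorem~\ref{main} allows three new free parameters at
every level of the iteration. It reduces to the Selberg-type
transformation when these form geometric progressions.

Infinite elliptic series have been treated in other ways. Rains
\cite{R18} uses series whose terms tend to zero as formal series in $p$,
which is not the case for ours. Krotkov and Spiridonov \cite{KS} prove
convergence for special $q$ and special parameters, and Spiridonov
\cite{S24} asks for an elliptic nonterminating ${}_8\phi_7$ summation in
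that setting. Maesaka \cite{M2} transforms finite partial sums.

The plan is the following. Section~\ref{secq} introduces the elliptic
$q$-integral and converts it to a contour integral. Section~\ref{secker}
collects what we need about the interpolation kernel. The main theorem is
stated and proved in Section~\ref{secmain}. In Section~\ref{secser} we put
$t=q$ and write out the resulting series. Section~\ref{secspec} contains
further special cases and the obstruction to ordinary summation.

\section{Elliptic $q$-integrals and a determinant lemma}\label{secq}

Let $|p|<1$ and $0<|q|<1$. We write $(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$
and
\begin{gather*}
\theta(x)=(x,p/x;p)_\infty,\qquad \theta_q(x)=(x,q/x;q)_\infty,\\
\Gamma(x)=\prod_{i,j\geq0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx},\qquad
(x)_k=\prod_{j=0}^{k-1}\theta(xq^j).
\end{gather*}
Several arguments, or signs $\pm$, indicate a product; thus
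$\Gamma(ux^\pm)=\Gamma(ux,u/x)=\Gamma(ux)\Gamma(u/x)$. We use without
comment the identities
\begin{gather*}
\Gamma(qx)=\theta(x)\Gamma(x),\qquad \Gamma(px)=\theta_q(x)\Gamma(x),
\qquad \Gamma(x,pq/x)=1,\\
\theta(px)=\theta(1/x)=-\theta(x)/x,\qquad
\Gamma(q)=(p;p)_\infty/(q;q)_\infty,
\end{gather*}
and their consequences $\theta_q(x)=1/\Gamma(x,q/x)$ and
$1/\Gamma(x^\pm)=\theta(1/x)\theta_q(x)$. For $p=0$ we have
$\theta(x)=1-x$ and $\Gamma(x)=1/(x;q)_\infty$.

For $z=(z_1,\dots,z_n)$, put
\begin{gather*}
w_s(z)=\prod_{i=1}^n\frac{\Gamma(sz_i)}{\Gamma(qz_i/s)}
=\prod_{i=1}^n\Gamma(sz_i,ps/z_i),\qquad
w_{s_1,\dots,s_l}=w_{s_1}\dotsm w_{s_l},\\
\{x,y\}=x\,\theta(y/x,xy),\qquad
\Delta(z)=\prod_{i=1}^nz_i\,\theta(z_i^2)\prod_{1\le i<j\le n}\{z_i,z_j\}.
\end{gather*}
Note that $1/w_s=w_{q/s}$, that $\{x,y\}=-\{y,x\}=\{x,p/y\}$, and that
$w_s$ is holomorphic for $|ps|<|z_i|<1/|s|$. We call a function
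\emph{even} if it is invariant under the transpositions of the variables
and the reflections $z_i\mapsto p/z_i$, and \emph{odd} if it changes sign
under each of them. Thus $w_s$ is even and $\Delta$ is odd.

Let $\varphi$ be an odd function of one variable, holomorphic for
$|p|/\rho\le|z|\le\rho$, where $\rho>|p|^{1/2}$. (For $p=0$ we require
that $\varphi$ is holomorphic in the disc and $\varphi(0)=0$.) Then
\begin{equation}\label{laurent}
\varphi(z)=\sum_{m=1}^\infty\varphi_m\big(z^m-(p/z)^m\big),\qquad
\varphi_m=\oint_{|z|=\rho}\frac{\varphi(z)}{z^m}\frac{dz}{2\pi\mathrm iz}.
\end{equation}
We give a meaning to $\sum_{k\ge0}\varphi(xq^k)$ by summing the geometric
series that come from each power of $z$. That is, we define
\begin{equation}\label{defS}
S_x\varphi=\sum_{m=1}^\infty\varphi_m\frac{x^m+(pq/x)^m}{1-q^m},\qquad
|pq|/\rho<|x|<\rho.
\end{equation}
This series converges, and
\begin{equation}\label{funS}
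S_x\varphi-S_{qx}\varphi=\varphi(x),\qquad S_{pq/x}\varphi=S_x\varphi.
\end{equation}
If $\varphi$ is meromorphic in a larger annulus, \eqref{funS} continues
$S_x\varphi$ meromorphically in $x$. The \emph{elliptic $q$-integral} is
\[
\int_a^b\varphi(z)\,\frac{d_qz}z=(1-q)(S_b-S_a)\varphi .
\]
For $p=0$ this is Jackson's integral. Multiple integrals are defined by
iteration.

Our integrands will contain the factor $w_x$ for each endpoint $x$. This
factor vanishes at $x/q,x/q^2,\dots$, so for generic parameters
\begin{equation}\label{shiftS}
S_x\varphi=S_{x/q}\varphi=S_{x/q^2}\varphi=\dotsb.
\end{equation}
Hence, if the integer $N$ is chosen so that $|q|\rho\le|xq^N|<\rho$, then
\begin{equation}\label{local}
S_x\varphi=\sum_{0\le k<N}\varphi(xq^k)+S_{xq^N}\varphi,
\end{equation}
the sum being empty for $N\le0$. We take this as the definition when $x$
is small. The last term is an integral of $\varphi$ over $|z|=\rho$
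against a kernel that is holomorphic in $x$, $q$ and $p$, also at $p=0$.
With $N$ and $\rho$ fixed, \eqref{local} stays valid when the parameters
are varied slightly.

\begin{Remark}\label{canon}
The following observations explain the choice \eqref{defS}. First, the same
termwise summation, applied to the Laurent series of $\log\theta(z)$, gives
\begin{equation}\label{loggamma}
-\sum_{m=1}^\infty\frac{x^m-(pq/x)^m}{m(1-p^m)(1-q^m)}=-\log\Gamma(x).
\end{equation}

Second, let $\varphi(z)=z\theta(z^2)w_{a,s_1,\dots,s_l}(z)$, with all
parameters of modulus less than $|p|^{-1/2}$. Then $S_a\varphi/\varphi(a)$
is the value that we assign to the very-well-poised series
\begin{equation}\label{V}
V(a;s_1,\dots,s_l)=\sum_{k=0}^\infty\frac{\theta(a^2q^{2k})}{\theta(a^2)}
\frac{(a^2,as_1,\dots,as_l)_k}{(q,qa/s_1,\dots,qa/s_l)_k}\,q^k .
\end{equation}
As $as_1\to q^{-M}$, with $M$ a nonnegative integer, $1/\varphi(a)$ tends
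to zero while the last term of \eqref{local} stays finite. So a series
that terminates in this way gets its usual value.

Third, by \eqref{laurent}, the coefficient $\varphi^{(j)}(z)$ of $p^j$ in
this $\varphi$ has at $z=0$ a pole of order at most $j$ and no constant
term. Thus $\sum_kX^k\varphi^{(j)}(aq^k)$ converges for small $X$ and
continues meromorphically to $X=1$, where it equals the coefficient of
$p^j$ in $S_a\varphi$. Our rule is therefore Abel summation, by analytic
continuation, of each Taylor coefficient in $p$.
\end{Remark}

For an even function $H$ of $n$ variables and $x=(x_0,\dots,x_n)$, we
define
\begin{multline}\label{mean}
\langle H\rangle_x=\frac{\Gamma(q)^n}
{(1-q)^n\prod_{0\le j<k\le n}x_j\theta_q(x_k/x_j)\Gamma(x_jx_k)}\\
\times\int_{x_1}^{x_0}\dots\int_{x_n}^{x_0}
\Delta(z)\,w_{x_0,\dots,x_n}(z)H(z)\,
\frac{d_qz_n}{z_n}\dotsm\frac{d_qz_1}{z_1}.
\end{multline}
To compare this with a contour integral, we put $z=p^{1/2}\zeta$. Even
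functions then become symmetric and invariant under
$\zeta_i\mapsto1/\zeta_i$, and we still call them even. Let $\T$ be the
unit circle. For $u=(u_1,\dots,u_l)$ we write
\begin{gather*}
[u](\zeta)=\prod_{i=1}^n\prod_{k=1}^l\Gamma(u_k\zeta_i^\pm),\\
d\omega(\zeta)=\frac{(p;p)_\infty^n(q;q)_\infty^n}{2^nn!}
\prod_{i<j}\frac1{\Gamma(\zeta_i^\pm\zeta_j^\pm)}
\prod_{i}\frac{d\zeta_i}{2\pi\mathrm i\zeta_i\,\Gamma(\zeta_i^{\pm2})}.
\end{gather*}
In this notation $w_s(z)=[p^{1/2}s](\zeta)$.

\begin{Lemma}\label{contour}
Let $p\ne0$, let $H$ be even and holomorphic near the torus
$|z_i|=|p|^{1/2}$, and let $x_j=p^{1/2}\xi_j$ be generic with $|\xi_j|<1$.
Then
\[
\prod_{0\le j<k\le n}\Gamma(\xi_j\xi_k)\cdot\langle H\rangle_x
=\int_{\T^n}[\xi_0,\dots,\xi_n](\zeta)\,H(p^{1/2}\zeta)\,d\omega(\zeta).
\]
\end{Lemma}

\begin{proof}
For $|q|<|\alpha|,|\beta|<1$ and $\zeta\in\T$ we have
\begin{multline*}
\sum_{m=1}^\infty
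\frac{\beta^m+(q/\beta)^m-\alpha^m-(q/\alpha)^m}{1-q^m}(\zeta^{-m}-\zeta^m)\\
=\zeta\frac{d}{d\zeta}\log
\frac{\theta_q(\beta\zeta^\pm)}{\theta_q(\alpha\zeta^\pm)}
=(q;q)_\infty^2\frac{\beta\,\theta_q(\alpha\beta^\pm,\zeta^2)}
{\zeta\,\theta_q(\alpha\zeta^\pm,\beta\zeta^\pm)}.
\end{multline*}
Indeed, the last two expressions are $q$-periodic, have the same simple
poles and residues, and change sign under $\zeta\mapsto1/\zeta$. By
\eqref{laurent} and \eqref{defS},
\[
(S_{p^{1/2}\beta}-S_{p^{1/2}\alpha})\varphi
=\frac{(q;q)_\infty^2}2\int_\T\varphi(p^{1/2}\zeta)
\frac{\beta\,\theta_q(\alpha\beta^\pm,\zeta^2)}
{\zeta\,\theta_q(\alpha\zeta^\pm,\beta\zeta^\pm)}
\frac{d\zeta}{2\pi\mathrm i\zeta}.
\]
The kernel is $q$-periodic in $\alpha$ and in $\beta$. By \eqref{shiftS},
we may therefore apply this formula to each variable $z_i$ in
\eqref{mean}, with $(\alpha,\beta)=(\xi_i,\xi_0)$. As the integrand is
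antisymmetric, we may then replace
$\prod_i\theta_q(\xi_i\zeta_i^\pm)^{-1}$ by $1/n!$ times the elliptic
Cauchy determinant
\[
\det_{1\le i,j\le n}\left(\frac1{\theta_q(\xi_i\zeta_j^\pm)}\right)
=\frac{\prod_{i<j}\xi_i\zeta_i^{-1}
\theta_q(\xi_j\xi_i^\pm,\zeta_i\zeta_j^\pm)}
{\prod_{i,j}\theta_q(\xi_i\zeta_j^\pm)}.
\]
Now use
$w_{x_j}(z)=[\xi_j](\zeta)\prod_i\theta_q(\xi_j\zeta_i^\pm)$ and
\[
\Delta(z)\prod_i\frac{\theta_q(\zeta_i^2)}{\zeta_i}
\prod_{i<j}\frac{\theta_q(\zeta_i\zeta_j^\pm)}{\zeta_i}
=\frac{(p^{1/2})^{\binom{n+1}2}}
{\prod_i\Gamma(\zeta_i^{\pm2})\prod_{i<j}\Gamma(\zeta_i^\pm\zeta_j^\pm)}.
\]
The $q$-integral in \eqref{mean} becomes
\[
\frac{(1-q)^n}{\Gamma(q)^n}\prod_{0\le j<k\le n}
x_j\theta_q(x_k/x_j,\xi_j\xi_k)\int_{\T^n}[\xi_0,\dots,\xi_n]\,H\,d\omega.
\]
Since $\theta_q(\xi_j\xi_k)=\Gamma(x_jx_k)/\Gamma(\xi_j\xi_k)$, this is the
assertion.
\end{proof}

\section{The interpolation kernel}\label{secker}

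From now on $t=\tau^2$, and $q^{1/2}$ is a fixed square root. In this
section $0<|pq|<|t|<1$. We identify $[u]$ with the operator of
multiplication by $[u]$, in any number of variables. Expressions such as
$\tau u$ and $1/u$ are understood entrywise. Put
\[
A(\zeta_1,\dots,\zeta_n)=\Gamma(t)^n\prod_{i<j}\Gamma(t\zeta_i^\pm\zeta_j^\pm),
\qquad C(u)=\prod_{j<k}\Gamma(u_ju_k).
\]
Following Rains \cite{R10,R18}, we consider an integral operator that
lowers the number of variables from $n$ to $n-1$, and a difference
operator:
\begin{align*}
(L_uF)(\eta)&=\frac1{A(\eta)\,[\tau u](\eta)}\int_{\T^n}F(\zeta)\,[u](\zeta)
\prod_{i=1}^n\prod_{j=1}^{n-1}\Gamma(\tau\zeta_i^\pm\eta_j^\pm)\,d\omega(\zeta),\\
(D_uF)(\zeta)&=\sum_{\sigma\in\{\pm1\}^n}
\prod_{i}\frac{\prod_k\theta(u_k\zeta_i^{\sigma_i})}{\theta(\zeta_i^{2\sigma_i})}
\prod_{i<j}\frac{\theta(t\zeta_i^{\sigma_i}\zeta_j^{\sigma_j})}
{\theta(\zeta_i^{\sigma_i}\zeta_j^{\sigma_j})}\,F(q^{\sigma/2}\zeta).
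\end{align*}
Here $F$ is even and
$q^{\sigma/2}\zeta=(q^{\sigma_1/2}\zeta_1,\dots,q^{\sigma_n/2}\zeta_n)$.

For $|pq/t|<|\nu|<|\tau|^{n-1}$, define an operator $K_\nu$ on even
continuous functions on $\T^n$ by the recursion
\begin{equation}\label{branch}
\Gamma(\nu^2)\,E_sK_\nu=K_{\nu/\tau}L_{\nu s,\nu/s},\qquad s\in\T.
\end{equation}
Here $(E_sF)(\eta)=F(\eta_1,\dots,\eta_{n-1},s)$, and $K_\nu$ is the
identity for $n=0$. Then
\[
(K_\nu F)(\eta)=\int_{\T^n}\cK_\nu(\zeta;\eta)F(\zeta)A(\zeta)\,d\omega(\zeta),
\]
where $\cK_\nu$ is the interpolation kernel of \cite{R18}. Indeed,
\eqref{branch} is the operator form of its branching rule; see also
\cite[Section~5.2]{LRW}.

We quote five results of Rains. The first is the evaluation
\cite[Corollary~3.2]{R10}
\begin{equation}\label{dixon}
\int_{\T^n}[u_1,\dots,u_{2n+4}]\,d\omega=C(u),\qquad
u_1\dotsm u_{2n+4}=pq,\quad|u_k|<1.
\end{equation}
The others are from \cite[Sections~2 and~3]{R18}. We assume that all
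subscripts of $K$ and $\cK$ lie in the range above.
\begin{enumerate}
\item[(K1)] $\cK_\nu(\zeta;\eta)=\cK_\nu(\eta;\zeta)$. In particular, the
kernel is even in both sets of variables.
\item[(K2)] If $\nu^2=pq/t$, then
$\cK_\nu(\zeta;\eta)=\prod_{i,j=1}^n\Gamma(\nu\zeta_i^\pm\eta_j^\pm)$.
\item[(K3)] (The braid relation.) If $\mu^2\nu^2u_1u_2=pq$ and
$|u_1|,|u_2|<1$, then
\[
K_\nu[u_1,u_2]K_\mu=[\nu u_1,\nu u_2]K_{\mu\nu}[\mu u_1,\mu u_2].
\]
\item[(K4)] If $\mu^2u_1u_2u_3u_4=p^2q$, then applying $D_u$ to
$\cK_\mu(\zeta;\eta)$ in the variables $\eta$ gives the same result as
applying $D_{pq^{1/2}/\mu u}$ in the variables $\zeta$.
\end{enumerate}
Statement (K4) is the difference operator case of the commutation
relation; see the discussion following \cite[Proposition~3.16]{R18}.

The next lemma gives the consequences that we need. Part (ii) is a variant
of Rains' commutation relation in which the number of variables changes.

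\begin{Lemma}\label{inter}
Fix $0<q,\tau<1$ and $0<|\mu|<q\tau^n$. Let $u=(u_1,\dots,u_4)$, where
each $u_k$ is a fixed nonzero constant times a fixed positive power of
$p$. The following statements hold for all sufficiently small $p>0$,
locally uniformly in $q$, $\tau$, $\mu$ and the constants.
\begin{enumerate}
\item[(i)] If $t^{n-1}\mu^2u_1u_2u_3u_4=pq$, then
$K_\mu[u]=\prod_{i=0}^{n-1}C(\tau^iu)\cdot[\mu u]$ as functions.
\item[(ii)] If $\mu^2u_1u_2u_3u_4=pq$ and $|u_3|=|u_4|$, then
$L_uK_\mu=C(u)K_\mu L_{\mu u}$.
\item[(iii)] If $\mu^2u_1u_2u_3u_4=p^2q$, then
$D_uK_\mu F=K_\mu D_{\mu u}F$ for every even $F$ that is holomorphic for
$q^{1/2}\le|\zeta_i|\le q^{-1/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For small $p$, all subscripts of $K$ below are in the allowed range and
all integral operators have continuous kernels.

(i) By \eqref{dixon},
\[
L_{\mu s,\mu/s}[u]=\Gamma(\mu^2)\,C(u)\prod_{k=1}^4\Gamma(\mu u_ks^\pm)
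\cdot[\tau u].
\]
Now use \eqref{branch} and induction on $n$, with $(\mu,u)$ replaced by
$(\mu/\tau,\tau u)$.

(ii) Write $u_3=\nu s$ and $u_4=\nu/s$ with $s\in\T$, and let
$M=K_{\nu/\tau}[\tau u_1,\tau u_2]$, acting in $n-1$ variables. By
definition, $[\tau u_1,\tau u_2]L_u=L_{u_3,u_4}[u_1,u_2]$. Using first
\eqref{branch} and then (K3), we get
\begin{align*}
ML_uK_\mu&=\Gamma(\nu^2)E_sK_\nu[u_1,u_2]K_\mu\\
&=\Gamma(\nu^2,\nu u_1s^\pm,\nu u_2s^\pm)\,
[\nu u_1,\nu u_2]E_sK_{\mu\nu}[\mu u_1,\mu u_2].
\end{align*}
Using them in the opposite order, we get
\begin{align*}
MK_\mu L_{\mu u}
&=[\nu u_1,\nu u_2]K_{\mu\nu/\tau}L_{\mu u_3,\mu u_4}[\mu u_1,\mu u_2]\\
&=\Gamma(\mu^2\nu^2)\,[\nu u_1,\nu u_2]E_sK_{\mu\nu}[\mu u_1,\mu u_2].
\end{align*}
Since $1/\Gamma(\mu^2\nu^2)=\Gamma(u_1u_2)$, the quotient of the two
constants is $C(u)$. It remains to show that $K_{\nu/\tau}$, and hence
$M$, is injective.

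Suppose that $K_{\nu/\tau}F=0$. Applying $K_{\sqrt{pq}/\nu}[\tau,\tau]$
and using (K3) gives $K_{\sqrt{pq}/\tau}[\nu,\nu]F=0$. By (K2) and
\eqref{loggamma}, the kernel of $K_{\sqrt{pq}/\tau}$ is
\[
\exp\left(\sum_{m=1}^\infty\frac{(pq/t)^{m/2}(1-t^m)}{m(1-p^m)(1-q^m)}
P_m(\zeta)P_m(\eta)\right),\qquad P_m(\zeta)=\sum_i(\zeta_i^m+\zeta_i^{-m}).
\]
This equals $\sum_P\gamma_PP(\zeta)P(\eta)$, where $P$ runs over all
monomials in the $P_m$ and every $\gamma_P$ is positive. The $P$ are real
on the torus. Put $dm=[\nu,\nu]FA\,d\omega$. Integrating the kernel
against $dm(\zeta)\,\overline{dm(\eta)}$ gives
$\sum_P\gamma_P|\int P\,dm|^2=0$. As the $P$ span the even Laurent
polynomials, $dm=0$, and thus $F=0$.

(iii) Let $G$ satisfy the same conditions as $F$. By symmetry,
$\int G\,(D_uF)A\,d\omega$ is a constant, independent of $u$, times
\[
\int_{\T^n}G(\zeta)F(q^{1/2}\zeta)\prod_{i,k}\theta(u_k\zeta_i)
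\prod_{i\ne j}\frac{\Gamma(t\zeta_i/\zeta_j)}{\Gamma(\zeta_i/\zeta_j)}\,
\frac{\prod_{i<j}\Gamma(qt\zeta_i\zeta_j,t/\zeta_i\zeta_j)}
{\prod_{i\le j}\Gamma(q\zeta_i\zeta_j,1/\zeta_i\zeta_j)}
\prod_i\frac{d\zeta_i}{\zeta_i}.
\]
No pole is crossed when all circles are dilated simultaneously to the
radius $q^{-1/2}$. The substitution $\zeta_i\mapsto q^{-1/2}/\zeta_i$ then
shows that
\[
\int G\,(D_uF)A\,d\omega=\int F\,(D_{pq^{1/2}/u}G)A\,d\omega.
\]
By \eqref{branch}, $\cK_\mu(\zeta;\eta)$ is holomorphic for
$q^{1/2}\le|\eta_i|\le q^{-1/2}$ when $\zeta\in\T^n$. By (K1) the same
holds with $\zeta$ and $\eta$ interchanged. We may thus take
$G=\cK_\mu(\,\cdot\,;\eta)$, replace $u$ by $\mu u$, and apply (K4).
\end{proof}

We will also use a continuation principle of the kind given in
\cite[Section~10]{R10}. We include a proof of the version that we need.

\begin{Lemma}\label{cont}
Let $\Phi$ be a finite product of elliptic gamma functions whose arguments
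are Laurent monomials in $\zeta_1,\dots,\zeta_N$ and in parameters
$p^{1/2},q^{1/2},s_1,\dots,s_l$. Suppose that, at some parameter point, no
factor has a pole on the torus $|\zeta_i|=\rho_i$. Then the integral of
$\Phi\prod_id\zeta_i/\zeta_i$ over this torus continues from a
neighbourhood of that point to a meromorphic function on $0<|p|,|q|<1$,
$s_k\ne0$.
\end{Lemma}

\begin{proof}
Rescale so that $\rho_i=1$, and take out the factors that do not involve
$\zeta$. Let $\Omega$ be a relatively compact parameter domain containing
the given point, and let $B$ be large. On
$\Omega\times\{1/B<|\zeta_i|<B\}$ we can write $\Phi=h/\prod_k(1-X_k)$,
with $h$ holomorphic and finitely many monomials
$X_k=\sigma_k\zeta^{m_k}$. After inverting some of the $X_k$, we have
$|\sigma_k|<1$ at the given point. The vectors $m_k$ belong to a finite
set, and $|\sigma_k|<B_0$ on $\Omega$, where neither this set nor $B_0>1$
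depends on $B$. Regard the $\sigma_k$ as independent variables. It is
enough to continue the integral meromorphically from $0<|\sigma_k|<1$ to
$0<|\sigma_k|<B_0$, for an arbitrary holomorphic numerator $h$.

If the $m_k$ are linearly independent, move the torus to one on which all
$|\zeta^{m_k}|=1/B_0$. For large $B$ this is possible within the
polyannulus, and it gives a holomorphic continuation. Otherwise there is a
relation $\prod_kX_k^{i_k}=\gamma\prod_kX_k^{j_k}$ with $i_k,j_k\geq0$,
where $\gamma$ is a nonconstant Laurent monomial in the $\sigma_k$. Then
$1-\gamma=\sum_kQ_k\,(1-X_k)$ for some polynomials $Q_k$ in $\gamma$ and
the $X_j$. So $(1-\gamma)\Phi$ is a sum of terms with fewer factors in the
denominator, and we conclude by induction.
\end{proof}

\section{A multiple $q$-integral transformation}\label{secmain}

We introduce two operators on even functions $G(z_1,\dots,z_n)$. The first
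is an $n$-fold $q$-integral. For $y=(y_1,\dots,y_{n-1})$, take the
endpoints
\[
(x_0,\dots,x_n)=(b,\tau y_1,\dots,\tau y_{n-1},a)
\]
and put
\begin{equation}\label{defL}
(\cL_{a,b,c,d,e}G)(y)=
\frac{\prod_{i<j}\Gamma(qy_iy_j/t)\;
\big\langle w_{c,d,e,\tau/y_1,\dots,\tau/y_{n-1}}\,G\big\rangle_x}
{w_{\tau c,\tau d,\tau e}(y)\prod_{j=1}^{n-1}\prod_{k=0}^n\Gamma(\tau x_k/y_j)}.
\end{equation}
For $p=0$, $q$-integrals of this kind occur in Okounkov's formula for
interpolation polynomials \cite{O}. The second operator is the finite sum
\begin{multline}\label{defD}
(\cD_{a,b,c,d,e}G)(z)=\frac{(q^{-1/2}b)^n\tau^{\binom n2}}{\Delta(z)}
\sum_{\sigma\in\{\pm1\}^n}
\prod_{i<j}\{\tau^{\sigma_i}z_i,\tau^{\sigma_j}z_j\}\\
\times\prod_{i=1}^n\bigg(\sigma_i
\prod_{s=a,\,q^{-1/2}b,\,c,\,d,\,e}\theta(s^{\sigma_i}z_i)\bigg)
G(q^{\sigma/2}z).
\end{multline}
Its $2^n$ terms, with the prefactor included, arise from the one with
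$\sigma=(1,\dots,1)$ by the reflections $z_i\mapsto p/z_i$.

These operators are related to those of Section~\ref{secker} as follows.
Let $p\neq0$, $z=p^{1/2}\zeta$, $y=p^{1/2}\eta$, $a=p^{1/2}\alpha$ and
$b=p^{1/2}\beta$. Then
\begin{align}
L_u([\beta]G)&=\Gamma(\alpha\beta)\,[\tau\beta]\,\cL_{a,b,c,d,e}G,
&u&=(\alpha,p^{1/2}c,p^{1/2}d,p^{1/2}e),\label{dictL}\\
D_u([\beta]G)&=[q^{-1/2}\beta]\,\cD_{a,b,c,d,e}G,
&u&=p^{1/2}(a,c,d,e).\label{dictD}
\end{align}
In \eqref{dictL} we assume that $G$ is holomorphic near $|z_i|=|p|^{1/2}$
and that $\beta$, $u_k$ and $\tau\eta_j^{\pm1}$ lie in the open unit disc.
To verify it, note that by Lemma~\ref{contour} the integral in
$L_u([\beta]G)$ equals the bracket $\langle\,\cdot\,\rangle_x$ in
\eqref{defL} times
\[
\Gamma(\alpha\beta)\prod_j\Gamma(\tau\alpha\eta_j,\tau\beta\eta_j)
\prod_{i<j}\Gamma(t\eta_i\eta_j).
\]
The two products cancel against factors of
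$A(\eta)[\tau u](\eta)[\tau\beta](\eta)$. What remains of the latter is the
denominator of \eqref{defL}, together with the factors
$\Gamma(t/\eta_i\eta_j)=1/\Gamma(qy_iy_j/t)$. For \eqref{dictD} it suffices
to compare the terms with $\sigma=(1,\dots,1)$, using
$\theta(x/p)=-(x/p)\theta(x)$ and
\[
[\beta](q^{1/2}\zeta)=[q^{-1/2}\beta](\zeta)\prod_i\theta(q^{-1/2}\beta\zeta_i).
\]

Let $\cH_n(R)$ denote the even functions that are holomorphic for
$|p|/R<|z_i|<R$. Here holomorphy is understood jointly in the variables
and all parameters, the value $p=0$ included. By evenness and the maximum
principle, such a function is bounded for $|p|/R'\le|z_i|\le R'$ by its
maximum on $|z_i|=R'$. At $p=0$ it therefore extends to the polydisc
$|z_i|<R$. The next lemma shows that the apparent singularities of
\eqref{defL} and \eqref{defD} are removable. For a related one-variable
statement with $p=0$, see \cite[Theorem~2.2]{M1}.

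\begin{Lemma}\label{holo}
Let $0<R<|\tau|<1$. Then $\cD_{a,b,c,d,e}$ maps $\cH_n(R)$ to
$\cH_n(|q|^{1/2}R)$. If, in addition,
\[
|p|/R<|a|,|b|<R,\qquad R/|\tau|<|c|,|d|,|e|<1/R,
\]
then $\cL_{a,b,c,d,e}$ maps $\cH_n(R)$ to $\cH_{n-1}(R)$.
\end{Lemma}

\begin{proof}
The sum in \eqref{defD} is odd and holomorphic in the smaller polyannulus.
There, $\Delta$ has only simple zeros, along the hypersurfaces $z_i=z_j$,
$z_iz_j=p$ and $z_i^2=p$. Odd functions vanish on these, which proves the
first assertion.

For the second, we treat $\tau,a,\dots,e$ as variables independent of the
parameters of $G$. Let $Y$ be the part of the polyannulus where all
$|y_j|>|\tau||p|^{1/2}$. Near a point of $Y$, choose $\rho$ with
$|p|^{1/2}<\rho<R$ and $\rho<|y_j/\tau|$ for all $j$. The $q$-integral in
\eqref{defL} is $(1-q)^n\prod_{i=1}^n(S_{x_0}-S_{x_i})\Psi$, where the
$i$th factor acts on $z_i$ and
\[
\Psi=\Delta\;w_{x_0,\dots,x_n,c,d,e,\tau/y_1,\dots,\tau/y_{n-1}}\,G.
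\]
As $\Psi$ is antisymmetric, the terms that contain $S_{x_0}$ twice vanish.
Expand the remaining terms by \eqref{local}. Each $z_i$ is then either
integrated over $|z_i|=\rho$ or put equal to a point $x_kq^l$ with $l\ge0$
and $\rho\le|x_kq^l|<R$. Different variables use different $k$. The only
factors that can be singular are
\[
\Gamma(\tau x_kq^l/y_j)=(\tau x_k/y_j)_l\,\Gamma(\tau x_k/y_j).
\]
Moreover, $1/\Gamma(\tau x_k/y_j)$ is holomorphic, since
$|\tau x_k/y_j|>|pt|/R^2\geq|pq|$. Hence the $q$-integral, divided by
$\prod_{j,k}\Gamma(\tau x_k/y_j)$, is holomorphic on $Y$. By our
assumptions, so are $\Gamma(qy_iy_j/t)$ and
$1/w_{\tau c,\tau d,\tau e}(y)$.

Next, consider the denominator in \eqref{mean}. Since $|x_jx_k|>|p|^2$, it
has only simple zeros, along the hypersurfaces $x_j/x_k=q^l$
($l\in\mathbb Z$) and $x_jx_k=pq^l$ ($l\geq1$). At a generic point of such
a hypersurface, \eqref{funS} and \eqref{shiftS} show that $S_{x_j}$ and
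$S_{x_k}$ act on $\Psi$ in the same way. The $q$-integral then vanishes by
antisymmetry. Thus $\cL G$ is holomorphic on $Y$.

By \eqref{dictL}, $\cL G$ is even near the torus $|y_j|=|p|^{1/2}$ when
$|a|,|b|<|p|^{1/2}$. By analytic continuation this holds for all allowed
$a$ and $b$. The images of $Y$ under the reflections cover the
polyannulus. For fixed $p\ne0$, any two of them have a connected
intersection that contains the torus. Hence $\cL G$ extends by reflection
to an element of $\cH_{n-1}(R)$.
\end{proof}

Fix $r\geq1$ and a word $\cO_1\dotsm\cO_\ell$ in the letters $\cL$ and
$\cD$, in which $\cL$ occurs exactly $r$ times and $\cO_1=\cL$. We give the
letter $\cO_j$ the parameters $(a_j,b_j,c_j,d_j,e_j)$, where
\[
b_\ell=b,\qquad
b_{j-1}=\begin{cases}\tau b_j,&\cO_j=\cL,\\ q^{-1/2}b_j,&\cO_j=\cD.\end{cases}
\]
Applied to $w_{f,g,h}(z_1,\dots,z_r)$, the word produces a number, which
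is an iterated $q$-integral of dimension $\binom{r+1}2$. We impose the
balancing conditions
\begin{equation}\label{bal}
\mu^2a_jc_jd_je_j=q\quad(1\le j\le\ell),\qquad t^{r-1}bfgh=\mu^2q,
\end{equation}
so that $p,q^{1/2},\tau,\mu,b,f,g$ and all $a_j,d_j,e_j$ are free. Put
$\kappa=|qt|^\ell$. We call the parameters \emph{admissible} if $|t|<1$
and, for some $R$ with $0<R<\kappa$,
\[
\frac{|p|}{\kappa R}<|a_j|,|b|<\kappa R,\qquad
\frac R\kappa<|c_j|,|d_j|,|e_j|,|f|,|g|,|h|<\frac1R .
\]
Our main result is the following.

\begin{Theorem}[An elliptic $C_r$ Bailey transformation with free $t$]
\label{main}
Under the conditions \eqref{bal}, the function
\[
I=\frac{\cO_1\dotsm\cO_\ell\;w_{f,g,h}}
{\prod_{j:\,\cO_j=\cL}\Gamma(a_jc_j,a_jd_j,a_je_j)\,
\prod_{i=0}^{r-1}\Gamma(t^ibf,t^ibg,t^ibh)}
\]
is holomorphic for admissible parameters. It extends meromorphically to
$|p|<1$, $0<|q|<1$ and all nonzero values of the other free parameters,
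and it is invariant under the involution
\begin{equation}\label{invol}
\begin{gathered}
(a_j,c_j,d_j,e_j)\mapsto(\mu a_j,\mu c_j,\mu d_j,\mu e_j),\\
(b,f,g,h)\mapsto(b/\mu,f/\mu,g/\mu,h/\mu),\qquad\mu\mapsto1/\mu.
\end{gathered}
\end{equation}
\end{Theorem}

\begin{proof}
For admissible parameters we have $w_{f,g,h}\in\cH_r(R)$.
Lemma~\ref{holo} applies at each step, with $R$ replaced by $|q|^{k/2}R$
after $k$ letters $\cD$ have acted. The arguments of the gamma functions
in the denominator of $I$ have modulus between $|pq|$ and $1$. So $I$ is
holomorphic. The admissible set is connected, since for $p\ne0$ it is
given by linear inequalities in the logarithms of the moduli.

We next pass to contour integrals. Take $0<q^{1/2}<1$, $0<\tau<q^\ell$ and
$0<|\mu|<q\tau^r$. Let $a_j$ and $b$ be constants times $p^{3/5}$, let
$c_j,d_j,e_j,f,g,h$ be constants times $p^{-1/5}$, and assume
$|d_j|=|e_j|$. We call such a parameter point \emph{special} if $p>0$ is
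sufficiently small. Special points and their images under \eqref{invol}
are admissible, with $R=p^{3/10}$. Put
\[
v=(p^{-1/2}b,p^{1/2}f,p^{1/2}g,p^{1/2}h).
\]
Let $O_j=L_{u^{(j)}}$ or $O_j=D_{u^{(j)}}$ be the operator that corresponds
to $\cO_j$ in \eqref{dictL} or \eqref{dictD}. These two identities give
\begin{equation}\label{T}
T:=O_1\dotsm O_\ell\,[v]=\prod_{j:\,\cO_j=\cL}\Gamma(a_jb_j/p)\cdot
\cO_1\dotsm\cO_\ell\;w_{f,g,h}
\end{equation}
in a complex neighbourhood of each special point and of its image. By
Lemma~\ref{holo}, all intermediate functions $O_j\dotsm O_\ell[v]$ are
holomorphic in any prescribed polyannulus once $p$ is small.

We now prove the continuation. Since $\tau<q^\ell$, each $L_{u^{(j)}}$ is
given by its defining integral at all points where the subsequent
difference operators evaluate it. Thus $T$ is an integral over
$\T^{\binom{r+1}2}$ of a function that is holomorphic near this torus and
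is a finite sum of products of elliptic gamma functions. After a small
generic change of the radii, Lemma~\ref{cont} applies to each term. This
continues $I$ meromorphically to $p^{1/2}\ne0$. The continuation is even in
$p^{1/2}$, since this is so on the admissible set. It extends across a
nonempty open part of the irreducible hypersurface $p=0$. By Levi's
extension theorem \cite{Siu}, it extends meromorphically across all of it.

It remains to prove the invariance. We write a tilde for the image under
\eqref{invol} and work at a special point. By \eqref{bal} and
Lemma~\ref{inter}(i),
\[
[v]=\prod_{i=0}^{r-1}C(\tau^iv/\mu)^{-1}\cdot K_\mu[v/\mu].
\]
Again by \eqref{bal}, the entries of $u^{(j)}$ have the product $pq/\mu^2$
if $\cO_j=\cL$ and $p^2q/\mu^2$ if $\cO_j=\cD$. By parts (ii) and (iii) of
Lemma~\ref{inter}, we can move $K_\mu$ to the left through
$O_\ell,\dots,O_1$. This replaces each $u^{(j)}$ by $\mu u^{(j)}$. At the
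end no variables are left and $K_\mu$ is the identity. Hence
\[
T=\prod_{j:\,\cO_j=\cL}C(u^{(j)})\prod_{i=0}^{r-1}C(\tau^iv/\mu)^{-1}
\cdot\tilde T.
\]
The reflection formula and \eqref{bal} give
\begin{align*}
C(u^{(j)})&=\frac{\Gamma(a_jc_j,a_jd_j,a_je_j)}
{\Gamma(\mu^2a_jc_j,\mu^2a_jd_j,\mu^2a_je_j)},\\
C(\tau^iv/\mu)^{-1}&=\frac{\Gamma(t^{r-1-i}bf,t^{r-1-i}bg,t^{r-1-i}bh)}
{\Gamma(t^ibf/\mu^2,t^ibg/\mu^2,t^ibh/\mu^2)}.
\end{align*}
As the products $a_jb_j$ in \eqref{T} are invariant, we obtain
$I=\tilde I$ at all special points. Locally, these points are cut out by
the conditions that $p$, $q^{1/2}$ and $\tau$ are real and
$e_j/d_j\in\T$. A holomorphic function that vanishes on such a set
vanishes identically, so $I=\tilde I$ everywhere.
\end{proof}

\begin{Remark}
For $p=0$ and admissible parameters, all intermediate functions are
holomorphic near the origin. Each $\cL$ is then an absolutely convergent
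multiple Jackson integral, interpreted by continuity at its removable
singularities. No regularization is involved in this case.
\end{Remark}

\section{Multivariable nonterminating elliptic transformations}\label{secser}

For $t=q$, the operator $\cD$ undoes all but one of the integrations in
$\cL$.

\begin{Lemma}\label{collapse}
Let $\tau=q^{1/2}$. Under the assumptions of Lemma~\ref{holo}, we have for
$G\in\cH_n(R)$
\begin{multline*}
(\cD_{a,\tau b,c,d,e}\,\cL_{a,b,c,d,e}\,G)(y)
=\frac{(-a)^{-n}\,\Gamma(q)}{(1-q)\,\theta_q(b/a)\,\Gamma(ab)}\\
\times\int_a^b\theta(z^2)\,w_{a,b,c,d,e}(z)\prod_{j=1}^{n-1}\{y_j,z\}\;
G(y,z)\,d_qz .
\end{multline*}
\end{Lemma}

\begin{proof}
By continuity we may assume $p\ne0$. Since $w_{\tau y_j}w_{\tau/y_j}=1$,
the integrand $\Psi=\Delta\,w_{a,b,c,d,e}\,G$ does not depend on $y$. For
$y$ near the torus $|y_j|=|p|^{1/2}$, the endpoints $\tau y_j$ lie in the
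range of \eqref{defS}, so that \eqref{shiftS} is not needed for them. We
simplify the prefactors in \eqref{mean} and \eqref{defL} by
\begin{gather*}
\theta_q(\tau y_j/s)\,\Gamma(\tau sy_j^\pm)=w_{\tau s}(y_j),\qquad s=a,b,\\
y_i\,\theta_q(y_j/y_i)\,
\frac{\Gamma(qy_iy_j,qy_i/y_j,qy_j/y_i)}{\Gamma(y_iy_j)}=\{y_i,y_j\}.
\end{gather*}
With $\gamma=(-a)^{-n}\Gamma(q)/\big(\theta_q(b/a)\Gamma(ab)\big)$, this
gives the identity of meromorphic functions
\[
(\cL G)(y)=\gamma\,
\frac{\prod_{j=1}^{n-1}(S_b-S_{\tau y_j})\cdot(S_b-S_a)\Psi}
{b^{n-1}\tau^{\binom{n-1}2}\,w_{\tau a,\tau b,\tau c,\tau d,\tau e}(y)
\prod_{i<j}\{y_i,y_j\}}.
\]
As $w_{\tau s}(\tau y_j)=\theta(sy_j)w_s(y_j)$, the term of $\cD\cL G$ with
$\sigma=(1,\dots,1)$ is
\[
\frac{\gamma}{\Delta(y)\,w_{a,b,c,d,e}(y)}
\prod_{j=1}^{n-1}(S_b-S_{qy_j})\cdot(S_b-S_a)\Psi .
\]
The reflection $y_j\mapsto p/y_j$ changes the sign of $\Delta(y)$ and, by
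\eqref{funS}, replaces $S_{qy_j}$ by $S_{y_j}$. Summing over $\sigma$
therefore replaces $S_b-S_{qy_j}$ by $S_{y_j}-S_{qy_j}$, which is
evaluation at $z_j=y_j$.
\end{proof}

We apply Theorem~\ref{main} to the word $\cL(\cD\cL)^{r-1}$. We give both
letters of the pair that acts on functions of $i$ variables the parameters
$(a_i,c_i,d_i,e_i)$, and the leftmost letter the parameters
$(a_1,c_1,d_1,e_1)$. For $\tau=q^{1/2}$, Lemma~\ref{collapse} shows that
the numerator of $I$ is
\[
\prod_{i=1}^r\frac{(-a_i)^{-i}\,\Gamma(q)}
{(1-q)\,\theta_q(b/a_i)\,\Gamma(a_ib)}\cdot J,
\]
where
\[
J=\int_{a_1}^b\dots\int_{a_r}^b\Delta(z)\prod_{i=1}^r
w_{a_i,b,c_i,d_i,e_i,f,g,h}(z_i)\,\frac{d_qz_r}{z_r}\dotsm\frac{d_qz_1}{z_1}.
\]
By \eqref{local}, $J$ is defined and meromorphic on the connected set
where $a_i,b,c_i,\dots,h$ all have modulus less than $|p|^{-1/2}$. This is
no restriction if $p=0$. Elsewhere we define $J$ by the continuation in
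Theorem~\ref{main}. We have proved the following result.

\begin{Corollary}[An elliptic $C_r$ nonterminating Bailey transformation]
\label{ellrs}
Let $\mu^2a_ic_id_ie_i=q$ for $i=1,\dots,r$, and let
$q^{r-2}bfgh=\mu^2$. If $\tilde J$ denotes the image of $J$ under
\eqref{invol}, then
\begin{multline}\label{ellrsgl}
J=\mu^{-\binom{r+1}2}\prod_{i=1}^r
\frac{\theta_q(b/a_i)\,\Gamma(a_ic_i,a_id_i,a_ie_i)}
{\theta_q(b/\mu^2a_i)\,\Gamma(\mu^2a_ic_i,\mu^2a_id_i,\mu^2a_ie_i)}\\
\times\prod_{i=1}^r\frac{\Gamma(q^{i-1}bf,q^{i-1}bg,q^{i-1}bh)}
{\Gamma(q^{i-1}bf/\mu^2,q^{i-1}bg/\mu^2,q^{i-1}bh/\mu^2)}\cdot\tilde J .
\end{multline}
\end{Corollary}

To compare this with \cite{RS}, put $a_i=a^{1/2}x_i$ and
$\mu=(\lambda/a)^{1/2}$, and replace $b,c_i,\dots,h$ by their quotients by
$a^{1/2}$. Substitute $z_i=t_i/a^{1/2}$ on the left and
$z_i=t_i/\lambda^{1/2}$ on the right. For $p=0$, \eqref{ellrsgl} then
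becomes exactly \cite[Theorem~3.1]{RS}. For general $p$ it becomes the same
formula, with $(x;q)_\infty$ read as $1/\Gamma(x)$ and $x-y$ read as
$x\,\theta(y/x)$. If $\tau$ is left free, the same word gives a deformation
of that formula in both $p$ and $t$.

To write $J$ in terms of series, let $P_i$ be the list
$(a_i,b,c_i,d_i,e_i,f,g,h)$. For $E\subseteq\{1,\dots,r\}$, put $x_i=a_i$
if $i\in E$ and $x_i=b$ otherwise. Then
\begin{multline*}
J=(1-q)^r\sum_{E\subseteq\{1,\dots,r\}}(-1)^{|E|}
\prod_{i=1}^r\prod_{s\in P_i}\frac{\Gamma(sx_i)}{\Gamma(qx_i/s)}\\
\times\sum_{k_1,\dots,k_r=0}^\infty\Delta(x_1q^{k_1},\dots,x_rq^{k_r})
\prod_{i=1}^r\prod_{s\in P_i}\frac{(sx_i)_{k_i}}{(qx_i/s)_{k_i}},
\end{multline*}
where the sum over $k_i$ is taken in the sense of $S_{x_i}$. With this
expansion on both sides, \eqref{ellrsgl} is the elliptic analogue of
\cite[Corollary~4.1]{RS}. For $r=1$ it relates four balanced series
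\eqref{V} with $l=7$, usually denoted ${}_{12}V_{11}$. For $r=1$ and $p=0$
it is Bailey's transformation \cite[Eq.~(2.12.9)]{GR}.

\section{Specializations}\label{secspec}

\subsection{The Selberg case}
Take the word $\cL^r$ with
\[
(a_j,c_j,d_j,e_j)=(\tau^{r-j}a,\,\tau^{r-j}c,\,\tau^{r-j}d,\,\tau^{3j-r-2}e).
\]
In \eqref{T}, the integrals of dimension $1,2,\dots,r-1$ can then be
evaluated in turn by \eqref{dixon}. With
$u=(p^{-1/2}a,p^{1/2}c,p^{1/2}d,p^{1/2}e)$, the result is
\[
T=\prod_{j=2}^r\frac1{\Gamma(t^j)}\int_{\T^r}[u][v]\,A\,d\omega .
\]
In this case Theorem~\ref{main} is a $q$-integral form of Rains'
transformation of the eight-parameter elliptic Selberg integral
\cite[Theorem~9.7]{R10}.

\subsection{Nonterminating Jackson summations}
Combining Lemma~\ref{contour} with \eqref{dixon}, and continuing
analytically, we can also write that evaluation as a $q$-integral.

\begin{Corollary}[An elliptic $C_n$ nonterminating Jackson summation]
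If $x_0\dotsm x_ns_1\dotsm s_{n+3}=q$ and all $x_j$ and $s_k$ have modulus
less than $|p|^{-1/2}$, then
\[
\langle w_{s_1,\dots,s_{n+3}}\rangle_x
=\frac{\prod_{j=0}^n\prod_{k=1}^{n+3}\Gamma(x_js_k)}
{\prod_{1\le k<l\le n+3}\Gamma(q/s_ks_l)}.
\]
\end{Corollary}

For $n=1$, let $abcdef=q$ and $\varphi(z)=z\theta(z^2)w_{a,b,c,d,e,f}(z)$.
In the notation \eqref{V}, the corollary reads
\begin{multline}\label{87}
\varphi(b)\,V(b;a,c,d,e,f)-\varphi(a)\,V(a;b,c,d,e,f)\\
=\frac{b\,\theta_q(a/b)\,\Gamma(ab,ac,ad,ae,af,bc,bd,be,bf)}
{\Gamma(q,q/cd,q/ce,q/cf,q/de,q/df,q/ef)}.
\end{multline}
This is a series form of the elliptic beta integral \cite{S01}. For $p=0$
it is Bailey's nonterminating ${}_8\phi_7$ summation.

\subsection{Ordinary summation}
One might hope that our identities also hold for ordinary sums, whenever
these converge. This fails already for \eqref{87}, and it fails for every
summation method that depends only on the numerical values of the terms.

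\begin{Proposition}\label{nogo}
Fix $p\neq0$ and $q$. The terms of both series in \eqref{87} are unchanged
when $(c,d)$ is replaced by $(pc,d/p)$ or by $(c/p,pd)$. For generic
$a,\dots,e$, no two numbers, substituted for these series, satisfy
\eqref{87} at all three parameter points.
\end{Proposition}

\begin{proof}
The first assertion follows from $(px)_k=(-x)^{-k}q^{-\binom k2}(x)_k$.
Divide \eqref{87} by its right-hand side and write it as $YV_b-XV_a=1$.
Let $X_\pm$ and $Y_\pm$ be the factors by which $X$ and $Y$ are multiplied
under $(c,d)\mapsto(p^{\pm1}c,p^{\mp1}d)$. Then
\[
X_+=\frac{\theta_q(pc/a,\,bd/p,\,de,\,df)}{\theta_q(d/a,\,bc,\,pce,\,pcf)}.
\]
One obtains $X_-$ by interchanging $c$ and $d$, and $Y_\pm$ from $X_\pm$ by
interchanging $a$ and $b$. If the three equations have a common solution,
then $(XV_a,YV_b)\neq(0,0)$ and $(Y_\pm-1)YV_b=(X_\pm-1)XV_a$. Hence
\[
(X_+-1)(Y_--1)=(X_--1)(Y_+-1).
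\]
Multiply this by $\theta_q(d/a,c/b)$ and let $(c,d)\to(b,a)$, with $a$, $b$
and $e$ generic. The right-hand side tends to zero and the left-hand side
does not. So the relation does not hold identically.
\end{proof}

Proposition~\ref{nogo} does not exclude identities of a different shape
for the convergent series of \cite{KS}. We leave that side of Spiridonov's
question \cite{S24} open.

\end{document}
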